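# Special subvarieties in the locus of cubic threefolds: sharp dimension bounds and a new Shimura surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study special subvarieties of $A_5$ generically contained in the locus of intermediate Jacobians of cubic threefolds, with no hypothesis on automorphisms. Those not contained in the locus of cyclic cubics have dimension at most two. In dimension two they are uniformized by one of two embeddings of the bidisc. Both embeddings occur: one gives Hartlieb's surface, and the other gives a new special surface that is not cut out by automorphisms. We also answer Hartlieb's question on the necessity of his criterion.

## 1. Introduction

Let $M$ be the moduli space of smooth complex cubic threefolds and $J\colon M\to A_5$ the intermediate Jacobian map. An irreducible subvariety of $A_5$ is *generically contained* in $J(M)$ if it lies in $\overline{J(M)}$ and meets $J(M)$. Special subvarieties are totally geodesic, that is, they are images of totally geodesic submanifolds of the Siegel space $\mathbb H_5$.

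### Previous results

A cubic is *cyclic* if it has an equation $x_0^3+f(x_1,\dots,x_4)$. By Allcock, Carlson and Toledo [ACT], cyclic cubics give a four-dimensional special subvariety $Z^{\rm cyc}$.

For a finite group $G\subset\mathrm{GL}_5(\mathbb C)$, let $M_G\subset M$ be the locus of cubics $Y$ with a $G$-invariant equation. Adapting [FGP], Hartlieb [H] proved that $\overline{J(M_G)}$ is special if
$$\dim M_G=\dim\,(S^2H^{2,1}(Y))^G.\tag{$\star\star$}$$
His main theorem classifies the positive-dimensional special subvarieties obtained in this way. Each is contained in $Z^{\rm cyc}$, or is a surface $Z_{\mathrm{Alt}(4)}$, or is a curve $Z_{\mathrm{Alt}(5)}\subset Z_{\mathrm{Alt}(4)}$. He asked whether $\overline{J(M_G)}$ can be special when no group defining $M_G$ satisfies $(\star\star)$.

Colombo, Frediani, Naranjo and Pirola [CFNP] showed that the image of the second fundamental form of $J(M)$ lies in the kernel of a multiplication map. I know of no earlier classification without a hypothesis on automorphisms, and of no earlier positive-dimensional example outside $Z^{\rm cyc}\cup Z_{\mathrm{Alt}(4)}$.

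### New results

A *bidisc of type $(a,b)$* is an $\mathrm{Sp}_{10}(\mathbb R)$-translate of
$$\{\operatorname{diag}(\tau_1I_a,\ \tau_2I_b,\ iI_{5-a-b})\}\subset\mathbb H_5 .$$
The surface $Z_{\mathrm{Alt}(4)}$ has type $(2,3)$, since there $H^{2,1}$ is the sum of two conjugate characters and the three-dimensional representation.

**Theorem A.** *Let $Z\subset\mathbb H_5$ be a germ of a totally geodesic complex submanifold consisting of intermediate Jacobians of smooth cubic threefolds, not all cyclic. Then $\dim Z\le2$. If $\dim Z=2$, then $Z$ is open in a bidisc of type $(2,2)$ or $(2,3)$.*

*In particular, every special subvariety of dimension at least three generically contained in $J(M)$ lies in $Z^{\rm cyc}$. The maximal dimension is four, and it is attained only by $Z^{\rm cyc}$.*

**Theorem B.** *The general cubic $Y_{s,t}$ with equation*
$$x_1^3+3x_1^2x_2+sx_2^3+y_1^3+3y_1^2y_2+ty_2^3+6w(x_1y_1+2x_2y_2)-4w^3=0$$
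*is smooth. The closure $S\subset A_5$ of the set of the $J(Y_{s,t})$ is a special surface of PEL type, uniformized by a bidisc of type $(2,2)$. It is maximal among special subvarieties generically contained in $J(M)$. It lies in no special subvariety of the form $\overline{J(M_G)}$.*

Thus both the bound and the list of types in Theorem A are sharp.

**Theorem C.** *If $M_G\neq\emptyset$, the following are equivalent:*

1. *$\overline{J(M_G)}$ is totally geodesic;*
2. *$\overline{J(M_G)}$ is special;*
3. *$M_G=M_{G'}$ for some $G'$ satisfying $(\star\star)$.*

So Hartlieb's question has a negative answer, and his list is complete without the hypothesis $(\star\star)$. This is an analogue of Moonen's theorem on cyclic covers of the line [M].

**Corollary.** *The Zariski closure in $M$ of the set of non-cyclic cubics whose intermediate Jacobian has complex multiplication has dimension exactly two.*

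Indeed, the components of the closure in $A_5$ are special by André–Oort [T]. Theorem A then gives the upper bound, and Theorem B the lower bound.

We do not classify special curves, and we do not claim that $S$ and $Z_{\mathrm{Alt}(4)}$ are the only surfaces of their types.

We use freely that a smooth cubic threefold contains no plane and that its hyperplane sections have isolated singularities. We write $A^\#$ for the adjugate of a matrix, $f''$ for the matrix of second derivatives, $\operatorname{Hess}f=\det f''$, and $\zeta=e^{2\pi i/3}$.

## 2. The Hessian and the Gauss–Manin connection

Let $Y=\{F=0\}$ be a smooth cubic threefold. Let $V$ be the space of linear forms, $F_i=\partial_iF$, and $H=\operatorname{Hess}F$. For $l\in V$ and a quartic $P$, put
$$[l]=\operatorname{Res}\frac{l\,\Omega}{F^2},\qquad [P]=-2\operatorname{Res}\frac{P\,\Omega}{F^3}\qquad\text{in }H^3(Y,\mathbb C).$$
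We need the following facts from [G] and [CG].

- The map $l\mapsto[l]$ identifies $V$ with $H^{2,1}(Y)$. Equivariantly, $H^{2,1}=V\otimes\det V$.
- Along a deformation $\dot F$ one has $\nabla[l]=[l\dot F]$.
- For quadrics $A_i$,
$$\Big[\sum A_iF_i\Big]=-\Big[\sum\partial_iA_i\Big].\tag{2.1}$$
- The Jacobian ring is Gorenstein with socle $\mathbb CH$. Up to a nonzero constant, the cup product $\langle[l],[P]\rangle$ is the class of $lP$ in the socle.

We view tangent vectors to $\mathbb H_5$ as operators $\xi=\sum\xi^{jk}\partial_j\partial_k\in S^2V^*$. By the facts above, the period map is an immersion on the Kuranishi space, and the tangent space of its image is $\{\xi:\xi F=0\}$. This space contains no tensor of rank one, because $\partial_v^2F=0$ would make $v$ a singular point.

For $l\in V$ put $\xi_l=\sum\xi^{jk}(\partial_jl)\partial_k\in V^*$.

**Lemma 2.1.** *The map $v\mapsto[\partial_vH]$ is dual to $l\mapsto[l]$ under the cup product, up to a nonzero factor. If $\xi F=0$, then*
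$$[l\cdot\xi H]=2[\xi_lH]\quad\text{in }H^3(Y,\mathbb C).$$
*In particular, the period derivative of $\dot F=\xi H$ is a nonzero multiple of $\xi$, and $\nabla[l]=0$ along this deformation whenever $\xi_l=0$.*

*Proof.* Let $(C^{ij})=(F'')^\#$. Then $\sum_iC^{ij}F_{im}=\delta_{jm}H$, and Piola's identity gives $\sum_i\partial_iC^{ij}=0$. By Euler's formula,
$$x_jH=2\sum_iC^{ij}F_i.\tag{2.2}$$
Differentiating once gives $x_jH_k\equiv\delta_{jk}H$ modulo the Jacobian ideal. This proves the first claim.

Since $\xi F_i=0$, differentiating the cofactor identity gives
$$\sum_{i,k,m}\xi^{km}(\partial_kC^{ij})F_{im}=\sum_k\xi^{jk}H_k .$$
Applying $\xi$ to (2.2) therefore yields
$$x_j\,\xi H=2\sum_k\xi^{jk}H_k+2\sum_i(\xi C^{ij})F_i .$$
The last sum has class zero by (2.1) and Piola's identity. ∎

**Proposition 2.2.** *Let $Z$ be a totally geodesic germ of intermediate Jacobians of smooth cubics. A nonempty open part of $Z$ is parametrized by a holomorphic family of equations $F_\tau$, with $\tau$ near $0$ in a linear subspace $T\subset S^2V^*$, such that every $F=F_\tau$ has the following properties.*

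(i) *$T$ is the tangent space of $Z$, and $\xi F=0$ for all $\xi\in T$.*

(ii) *There are a constant $\gamma\ne0$ and linear forms $R_k$ such that, for every $\xi\in T$, the derivative $\dot F$ in the direction $\xi$ satisfies*
$$\gamma\dot F\equiv\xi H+\sum\xi^{jk}R_kF_j\pmod{\mathbb CF}.$$

(iii) *There is a quadric $Q$ with $\xi\eta(H+QF)=0$ for all $\xi,\eta\in T$.*

(iv) *Every linear automorphism of $F$ with determinant $\pm1$ fixes $T$ pointwise.*

*Proof.* An open part of $Z$ lifts to a Kuranishi space. Choose a base point $Y_0$ in this part with the fewest automorphisms. These automorphisms fix $Z$ pointwise, which gives (iv).

Nearby Hodge structures are graphs of symmetric maps $\tau\colon H^{2,1}(Y_0)\to H^{1,2}(Y_0)$. In these Harish-Chandra coordinates, $Z$ is open in a linear subspace $T$. The map $g\mapsto(\det g)g$ is a local automorphism of $\mathrm{GL}_5$, so we can choose the equations such that
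$$[l]_\tau=[l]_0+\tau([l]_0).$$
Then $[l\dot F]=\beta(\xi_l)$, where $\beta\colon V^*\to H^{1,2}(Y_0)$ satisfies $\langle[l]_\tau,\beta(v)\rangle=l(v)$ for every $\tau$. This gives (i).

By Lemma 2.1, $\gamma\beta(\partial_k)=2[H_k]-[R_k]$ for some $\gamma\neq0$ and $R_k\in V$. Put
$$E=\gamma\dot F-\xi H-\sum\xi^{jk}R_kF_j .$$
By Lemma 2.1 and (2.1), $[lE]=c[l]$ with $c$ independent of $l$. Gorenstein duality gives $E=\sum A_iF_i$ with linear forms $A_i$. By (2.1), the matrix of the $A_i$ is scalar. Hence $E\in\mathbb CF$, which proves (ii).

Apply $\eta$ to (ii), use $\eta\dot F=0$, and symmetrize in $\xi$ and $\eta$. The result is (iii), with $Q=\frac14\sum x_kR_k$. ∎

We also need one explicit Hessian. Let $x=(x_1,x_2)$ and $y=(y_1,y_2)$, and consider
$$f(x)+g(y)+w\,x^\top\Lambda y+\tfrac e6w^3 .$$
Put $A=f''$, $B=g''$ and $\delta=\det\Lambda$. Its Hessian is
$$\begin{aligned}H={}&-\det B\,(\Lambda y)^\top A^\#\Lambda y-\det A\,(\Lambda^\top x)^\top B^\#\Lambda^\top x+ew\det A\det B\\&+2w(\Lambda y)^\top A^\#\Lambda B^\#\Lambda^\top x-ew^3\operatorname{tr}(A\Lambda^{\#\top}B\Lambda^\#)\\&+\delta^2\big(6w^2(f+g)-2w^3x^\top\Lambda y+ew^5\big).\end{aligned}\tag{2.3}$$
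To check this, reduce to $\Lambda=I$ by changing $y$ and using continuity. The block $\left(\begin{smallmatrix}A&wI\\wI&B\end{smallmatrix}\right)$ has determinant $\det(AB-w^2I)$. The upper blocks of its adjugate are $(\det B)A^\#-w^2B$ and $-w(A^\#B^\#-w^2I)$, and the lower blocks follow by symmetry. Now expand along the border $(y,x,ew)$.

## 3. The new surface

Let $\Phi$ be one sixth of the cubic in Theorem B. By Bertini's theorem, the general member is smooth away from $x_2=y_2=0$. On that plane the derivatives
$$\Phi_{x_2}=x_1^2/2,\qquad \Phi_{y_2}=y_1^2/2,\qquad \Phi_w=x_1y_1-2w^2$$
have no common zero. So the general member is smooth.

Put $\Delta=(s+4)(t+4)(st-16)$. We work over the Zariski open set where $Y_{s,t}$ is smooth and $st\Delta\neq0$.

### 3.1. An identity

Apply (2.3) with $\Lambda=\operatorname{diag}(1,2)$, $e=-4$ and
$$A=\begin{pmatrix}x_1+x_2&x_1\\x_1&sx_2\end{pmatrix},\qquad B=\begin{pmatrix}y_1+y_2&y_1\\y_1&ty_2\end{pmatrix}.$$
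The operator $\xi=\partial_{x_1}\partial_{y_2}$ kills $\Phi$ and the last line of (2.3). It sends the first five terms of (2.3), in order, to
$$\begin{gathered}-4y_1^3+8(t+1)y_1^2y_2-16ty_2^3,\\ 4tx_1^3-3st\,x_1^2x_2-2(st-4)x_1x_2^2-4sx_2^3,\\ -4tw(sx_2-2x_1)(y_1+2y_2),\\ 2w\big(-8t\,x_1y_2+(st+4)x_2y_1-8x_1y_1+16x_2y_2\big),\\ 16w^3 .\end{gathered}$$
Define
$$D=st(s+4)\,\partial_s-4t(t+4)\,\partial_t .$$
Comparing coefficients gives
$$\xi H=12\,D\Phi-2(st-4)\,x_2\Phi_{x_1}+\sum_z e_z\,z\,\Phi_z,\tag{3.1}$$
where $z$ runs over the five coordinates and
$$(e_{x_1},e_{x_2},e_{y_1},e_{y_2},e_w)=(8t,\ -4st-16t-8,\ -8,\ 16t+32,\ -8).$$
Hence the period derivative of $D$ is a nonzero multiple of $\xi$.

For $l\in\{x_2,y_1,w\}$ we have $\xi_l=0$. Lemma 2.1, (3.1) and (2.1) then give
$$12\,\nabla_D[l]=\Big(e_l+\sum_ze_z\Big)[l].$$
So the lines spanned by $[x_2]$, $[y_1]$ and $[w]$ are constant along $D$. Moreover,
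$$12\nabla_D[w]=(8t-4st)[w],\qquad D\log\Delta=2st-4t,$$
so $\nabla_D(\Delta^{1/6}[w])=0$.

Exchanging $(x,s)$ with $(y,t)$ gives a vector field $D'$, whose period derivative is a nonzero multiple of $\xi'=\partial_{x_2}\partial_{y_1}$. The lines spanned by $[x_1]$ and $[y_2]$ are constant along $D'$, and so is the class $\Delta^{1/6}[w]$. Since $\xi$ and $\xi'$ are independent, so are $D$ and $D'$. Therefore $\dim S=2$.

### 3.2. Splitting the local system

The automorphism $\sigma(x,y,w)=(\zeta x,\zeta^2y,w)$ gives a decomposition
$$H^3(Y_{s,t},\mathbb Q)=E\oplus P,$$
where $E$ is the invariant part. It has rank two, and $E^{2,1}=\mathbb C[w]$.

The class $\Delta^{1/6}[w]$ is flat. So the monodromy around $s=-4$ acts on $E^{2,1}$ by a primitive sixth root of unity. Thus $E$ is isotrivial, with complex multiplication by $\mathbb Q(\zeta)$.

Write $P_{\mathbb C}=P_\zeta\oplus P_{\bar\zeta}$. The summands are dual local systems of rank four, containing the $[x_i]$ and the $[y_i]$ respectively. Choose local coordinates $(\alpha,\alpha')$ with $D\parallel\partial_\alpha$ and $D'\parallel\partial_{\alpha'}$, and trivialize the local systems.

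The line $\mathbb C[x_1]$ is a nonconstant function of $\alpha$ alone, and $\mathbb C[y_1]$ is a nonconstant function of $\alpha'$ alone. Since $\langle[x_1],[y_1]\rangle=0$, the span $U_1$ of all values of $[x_1]$ is orthogonal to the span of all values of $[y_1]$. Both spans have dimension at least two, so $\dim U_1=2$. The same argument applies to $[x_2]$ and $[y_2]$. Hence
$$U_1=\operatorname{span}([x_1],\nabla_D[x_1]),\qquad U_2=\operatorname{span}([x_2],\nabla_{D'}[x_2])$$
are globally defined flat subbundles.

Modulo $H^{2,1}$, the two displayed derivatives are nonzero multiples of the vectors dual to $y_2$ and $y_1$. So $P_\zeta=U_1\oplus U_2$.

### 3.3. Proof of Theorem B

Let $\mathcal E$ be the algebra of flat rational endomorphisms of $P$. By the theorem of the fixed part [D], the Hodge components of an element of $\mathcal E_{\mathbb C}$ are flat.

A flat endomorphism of type $(1,-1)$ kills $P^{2,1}$, and hence also kills the derivatives of its sections. Together these span $P_{\mathbb C}$, because $\xi+\xi'$ has rank four. So such an endomorphism is zero, and $\mathcal E$ consists of Hodge endomorphisms.

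The algebra $\mathcal E_{\mathbb C}$ contains $\sigma$ and the projectors onto $U_1$ and $U_2$. Consider the special subvariety of PEL type containing $S$ along which $\mathbb Q(\zeta)\times\mathcal E$ acts by Hodge endomorphisms. A point of its period domain is determined by a line in $U_1$ and a line in $U_2$. Its dimension is therefore at most two, and it equals $S$.

The tangent space of $S$ is $\langle\partial_{x_1}\partial_{y_2},\partial_{x_2}\partial_{y_1}\rangle$. By the list in §4.1, $S$ has type $(2,2)$, so $S\ne Z_{\mathrm{Alt}(4)}$. Every tangent vector to $Z^{\rm cyc}$ has the form $\partial_{x_0}\partial_v$ and so has rank at most two. Hence $S\not\subset Z^{\rm cyc}$.

Maximality now follows from Theorem A. The last assertion follows from Theorem C and Hartlieb's classification. The proofs of Theorems A and C do not use Theorem B. ∎

## 4. Proof of Theorem A

### 4.1. Reduction to two cases

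We use Satake's classification [S]. A totally geodesic germ is open in an orbit of a semisimple group of Hermitian type without compact factors. Under this group, $\mathbb R^{10}$ is the sum of a trivial representation and of irreducible representations, each involving exactly one simple factor. In real dimension at most ten there are two possibilities.

- The algebra $\mathfrak{su}(p,q)$ acts on $\mathbb C^{p+q}$, with $p\ge2$ and $q\ge1$. It contributes the tangent space $\langle\partial_{x_i}\partial_{y_j}\rangle_{i\le p,\,j\le q}$.
- The algebra $\mathfrak{sp}_{2n}(\mathbb R)$ acts on $\mathbb R^{2n}$. With multiplicity $m$, it contributes $S^2\mathbb C^n$ tensored with a nondegenerate element of $S^2\mathbb C^m$.

There are no tangent vectors of rank one, so $m\geq2$. If $\dim Z\ge2$, one of the following therefore holds:

(a) $Z$ is open in a bidisc of type $(2,2)$ or $(2,3)$;

(b) $Z$ comes from $\mathfrak{sp}_4$ with multiplicity two;

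(c) through every point of $Z$ passes a totally geodesic two-ball germ in $Z$ with tangent space of the form $\langle\partial_{x_1}\partial_y,\partial_{x_2}\partial_y\rangle$.

We exclude (b), and we show that each ball in (c) has a nonempty open part consisting of cyclic cubics. This suffices, because the cyclic locus is Zariski closed. The labels (i)–(iv) refer to Proposition 2.2.

### 4.2. Case (b) is impossible

In suitable coordinates $x_1,x_2,y_1,y_2,w$, the space $T$ is the annihilator in $\langle\partial_{x_i}\partial_{y_j}\rangle$ of a nondegenerate bilinear form $\omega(x,y)$. The products $\partial_{x_i}T$ and $\partial_{y_i}T$ span all operators of bidegrees $(2,1)$ and $(1,2)$. So (i) gives
$$F=f(x,w)+g(y,w)+w\,x^\top\Lambda y,\qquad x^\top\Lambda y\in\mathbb C\omega .$$

The hyperplane section $w=0$ has an equation $f_0(x)+g_0(y)$ and isolated singularities. Hence $f_0$ and $g_0$ are nonzero, and one of them, say $g_0$, has distinct roots. Normalize
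$$g\equiv(y_1^3+y_2^3)/6+\rho'wy_1y_2\pmod{w^2}.$$
The part of $H|_{w=0}$ of bidegree $(3,2)$ is
$$y_1y_2\,(\operatorname{Hess}f)|_{w=0}-2\rho'\operatorname{Hess}f_0\cdot\big(y_2^2(\Lambda^\top x)_1+y_1^2(\Lambda^\top x)_2\big).\tag{4.1}$$
By (iii), it is divisible by $f_0$.

Suppose that $f_0$ has a multiple root. Using smoothness at this root and completing the square, write
$$f=\tfrac12x_2^2w+\tfrac\mu2x_1^2x_2+k(x_1,w).$$
Then
$$(\operatorname{Hess}f)|_{w=0}\equiv-x_2^2(\mu x_2+k_{x_1x_1x_1}x_1)\pmod{x_1^2}.$$
Divisibility by $f_0$ forces $\mu=k_{x_1x_1x_1}=0$. This means $f_0=0$, a contradiction.

So we may also normalize
$$f\equiv(x_1^3+x_2^3)/6+\rho wx_1x_2+w^2L(x)\pmod{w^3}.$$
Then $(\operatorname{Hess}f)|_{w=0}=2x_1x_2L-6\rho^2f_0$, and (4.1) gives $L=0$ and $\rho'\Lambda=0$. The symmetric statements hold for $g$.

If $\Lambda=0$, exchanging $x_1$ and $x_2$ contradicts (iv). Thus $\Lambda=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is invertible, and
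$$F=(x_1^3+x_2^3+y_1^3+y_2^3+ew^3)/6+w\,x^\top\Lambda y .$$
By (2.3), the coefficient of $w$ in $H$ is
$$K=e\,x_1x_2y_1y_2+2(\Lambda y)^\top\operatorname{diag}(x_2,x_1)\,\Lambda\,\operatorname{diag}(y_2,y_1)\,\Lambda^\top x .$$
Apply (iii) with $\xi=\eta$ decomposable. It shows that $K$ vanishes wherever $x^\top\Lambda y=0$. Evaluating at $(x;y)=(1,0;b,-a)$ and at $(0,1;d,-c)$ gives
$$ac\,(a,c)=bd\,(b,d).$$
The columns of $\Lambda$ are independent, so $ac=bd=0$. After renumbering, $\Lambda$ is diagonal. The automorphism $(x_1,y_1)\mapsto(\zeta x_1,\zeta^2y_1)$ then moves $\partial_{x_1}\partial_{y_2}\in T$, contradicting (iv).

### 4.3. The balls in case (c) are cyclic

Let $T=\langle\partial_{x_1}\partial_y,\partial_{x_2}\partial_y\rangle$, and call the remaining coordinates $w=(w_1,w_2)$. By (i),
$$F=f(x,w)+g(y,w),\qquad y\mid g .$$
Put $f_0=f(x,0)$. Let $\partial_v$ range over $\langle\partial_{x_1},\partial_{x_2}\rangle$.

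The stabilizer $\mathcal P$ of $T$ allows separate linear changes of $x$, $y$ and $w$. It also allows adding linear forms in $w$ to $x$ and to $y$. Properties (i)–(iv) are covariant under $\mathcal P$.

We shall distinguish finitely many constructible cases, each with a normal form under $\mathcal P$. On a nonempty open part of $Z$ a single case holds. By Sard's theorem we may shrink further so that the normalizing substitution depends holomorphically on $\tau$. This gives the following principle.

> **(P)** After correction by an infinitesimal substitution from $\mathcal P$, the right side of (ii) is a first-order variation of the normal form.

**Step 1: $g$ contains $y^3$.** Suppose not. By smoothness we may take $g=y^2w_1+\lambda yw_2^2$. Let $h$ be the Hessian of $f$ with respect to $x_1,x_2,w_2$, and put $\bar f=f|_{w_1=0}$. The terms of $H$ divisible by $y^2$ are
$$-4y^2h-8\lambda y^3\det f_{xx}.$$
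By (iii), $\partial_v^2(H_{yy}+Q_{yy}f)\in(w_1)$ for all $v$. Hence, for some constant $\kappa$,
$$\lambda\operatorname{Hess}f_0=0,\qquad \operatorname{Hess}\bar f\equiv\kappa\bar f\pmod{w_2^2}.$$

If $\lambda=0$, smoothness of $F$ forces $\bar f$ to be smooth. A smooth plane cubic meets its Hessian transversally, which contradicts the congruence.

If $\lambda\ne0$, then $f_0$ is a cube, and it is nonzero because $Y$ contains no plane. Normalize
$$\bar f\equiv x_1^3+w_2(\rho x_1x_2+\mu x_2^2)\pmod{w_2^2}.$$
On $w_2=0$ its Hessian is $-6x_1(\rho x_1+2\mu x_2)^2$. So $\mu=0$ and $\kappa=-6\rho^2$. The coefficient of $x_1x_2w_2$ gives $2\rho^3=\kappa\rho$, so $\rho=0$. The section $w_1=0$ of $Y$ is then singular along the line $x_1=w_2=0$, a contradiction.

**Step 2: the basic equations.** We may now write
$$F=y^3/3+y\,q(w)+f(x,w).$$
If $q=0$, the cubic is cyclic. Assume from now on that $q\neq0$; we derive a contradiction.

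Using $4\times4$ matrices in the variables $(x,w)$, put
$$\det(f''+yq'')=h_0+yh_1+y^2h_2 .$$
Expanding $H$ along the row and column of $y$ gives
$$\tfrac12H_y=h_0-qh_2+2yh_1+3y^2h_2 .$$
Take $\xi=\partial_v\partial_y$ in (ii). By (P), the terms divisible by $y^2$ must cancel. This forces us to subtract $3(\partial_vh_2)F_y$ from $\frac12H_{vy}$. Up to a common nonzero factor and infinitesimal substitutions in $x$ and $w$, what remains is
$$\dot f=\partial_v(h_0-4qh_2),\qquad \dot q=2\,\partial_v(h_1-\kappa f).\tag{4.2}$$
The constant $\kappa$ comes from the coefficient of $y$ in $R_y$, so it does not depend on $v$. Since $\dot q$ cannot involve $x$,
$$h_1\equiv\kappa f\pmod{(w_1,w_2)^2}.\tag{4.3}$$

**Step 3: a recurring normal form.** Suppose that
$$q=w_1w_2,\qquad f=p(x_1,x_2,w_1)+cw_2^3.\tag{4.4}$$
Smoothness gives $c\neq0$. We have $h_1=0$, $\kappa=0$ and $h_0=6cw_2\operatorname{Hess}p$.

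Since $\dot q=0$, the correcting substitution in (P) is diagonal on $w$. Comparing the terms $w_2x_ix_j$ in (4.2) gives
$$\partial_v(\operatorname{Hess}p)|_{w=0}\in\langle\partial_{x_1}f_0,\partial_{x_2}f_0\rangle\quad\text{for all }v.\tag{4.5}$$

**Step 4: $f_0$ has three distinct roots.** Suppose first that $f_0=0$. By (P) and (4.2), $h_0|_{w=0}=0$. But $h_0|_{w=0}$ is the square of the Jacobian of the two binary quadrics $f_{w_i}|_{w=0}$. These have no common zero, so their Jacobian is nonzero. Hence $f_0\neq0$.

Suppose next that $x_1^2$ divides $f_0$. By (P) and (4.2), $x_1^2$ also divides $h_0|_{w=0}$. By smoothness and completing the square,
$$f=\tfrac12x_2^2w_1+x_2\,r(x_1,w_2)+k(x_1,w_1,w_2).$$
The coefficient of $x_2^4$ in $h_0$ is $-\det r''$, so the quadric $r$ is a square.

If $r=0$, the involution $x_2\mapsto-x_2$ contradicts (iv). If $r=w_2^2/2$, the coefficient of $x_1x_2^3$ in $h_0$ is $-k_{x_1x_1x_1}$. It must vanish, which gives $f_0=0$, a contradiction.

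So we may take $r=x_1^2/2$. Let the subscripts $x,1,2$ on $k$ denote derivatives with respect to $x_1,w_1,w_2$. In the order $x_2,w_1,x_1,w_2$,
$$f''=\begin{pmatrix}w_1&x_2&x_1&0\\x_2&k_{11}&k_{x1}&k_{12}\\x_1&k_{x1}&x_2+k_{xx}&k_{x2}\\0&k_{12}&k_{x2}&k_{22}\end{pmatrix}.$$
The coefficient of $x_2^3$ in (4.3) shows that $q$ has no $w_2^2$ term. Then $h_1$ has degree at most one in $x_2$, so $\kappa=0$. Put $u=w_1(x_2+k_{xx})-x_1^2$. There are two cases.

- If $q$ is a multiple of $w_1^2$, then $h_1$ is a nonzero multiple of $k_{22}u-w_1k_{x2}^2$. By (4.3), $w_1\mid k_{22}$. Then $x_1^2$ divides $f|_{w_1=0}$, so the section $w_1=0$ of $Y$ is singular along a line. This is impossible.
- Otherwise we may take $q=w_1w_2$. Then $h_1/2=k_{x2}(w_1k_{x1}-x_1x_2)-k_{12}u$. In (4.3), the term $x_1^3$ gives $k_{12}\in\langle w_1,w_2\rangle$. The terms containing $x_2$ then give $k_{x2}=0$, and finally $k_{12}=0$. So we are in case (4.4). At the point $x=(0,1)$, $w=0$, both derivatives of $f_0$ vanish while $\operatorname{Hess}p=-1$. This contradicts (4.5).

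**Step 5: conclusion.** We may now normalize
$$f=(x_1^3+x_2^3)/6+\rho(w)x_1x_2+x_1q_1(w)+x_2q_2(w)+c(w).$$
Let $(\beta^{ij})$ be the adjugate of the $2\times2$ matrix $q''$. Write
$$\beta\varphi=\sum\beta^{ij}\varphi_{w_iw_j},\qquad \beta(\varphi,\psi)=\sum\beta^{ij}\varphi_{w_i}\psi_{w_j},\qquad n=\beta(\rho,\rho).$$
The Schur complement formula gives
$$h_1=\det f_{xx}\cdot\beta f-\sum\beta^{ij}(\nabla_xf_{w_i})^\top f_{xx}^\#\,\nabla_xf_{w_j}.\tag{4.6}$$
Modulo $(w_1,w_2)^2$, this equals
$$x_1x_2(x_1\beta q_1+x_2\beta q_2+\beta c+2n\rho)-n(x_1^3+x_2^3)-2x_2^2\beta(\rho,q_1)-2x_1^2\beta(\rho,q_2).$$
So (4.3) gives $\kappa=-6n$ and
$$\beta q_i=0,\qquad\beta(\rho,q_i)=0,\qquad\beta c=-8n\rho.\tag{4.7}$$

Suppose that $q$ has rank one, say $q=w_1^2/2$. If $w_1\mid\rho$, then (4.7) makes $F$ singular at the $w_2$-coordinate point. Otherwise take $\rho=w_2$. Then (4.7) gives
$$f\equiv(x_1^3+x_2^3-8w_2^3)/6+x_1x_2w_2\pmod{w_1^2},$$
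so $F$ is singular at $x_1=x_2=-2$, $w_2=1$, $y=w_1=0$.

Hence we may take $q=w_1w_2$. By (4.7), $q_i=a_iw_1^2+b_iw_2^2$. Up to scaling and exchanging the $w_i$, three cases remain.

*Case 1: $\rho$ involves both variables.* By (4.7), $q_1=q_2=0$.

*Case 2: $\rho=w_1$.* By (4.7), $b_1=b_2=0$ and we are in case (4.4). Here
$$(\operatorname{Hess}p)|_{w=0}=2x_1x_2(a_1x_1+a_2x_2)-x_1^3-x_2^3 .$$
So (4.5) gives $q_1=q_2=0$.

*Case 3: $\rho=0$.* Then $c=c_1w_1^3+c_2w_2^3$. By (4.6), $q$ divides $h_1$, so $\dot q\in\mathbb Cq$. The correcting substitution in (P) is again diagonal on $w$. Hence $\dot f$ in (4.2) contains no monomial $x_1x_2w_j$ and no monomial $x_iw_1w_2$.

Put $a=a_1x_1+a_2x_2$ and $b=b_1x_1+b_2x_2$. The part of $h_0$ linear in $w$ is
$$12x_1x_2(c_2aw_2+c_1bw_1),$$
so $c_2a=c_1b=0$. Smoothness requires $(a,c_1)\ne(0,0)$ and $(b,c_2)\ne(0,0)$. Thus either $a=b=0$ or $c=0$.

If $c=0$, then $h_0$ is even in $w_1$, and $\dot f$ contains $-4q\,\partial_vh_2=4w_1w_2\,\partial_v(x_1x_2)$. This is forbidden. So again $q_1=q_2=0$.

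In all three cases, exchanging $x_1$ and $x_2$ preserves $F$. This contradicts (iv), so $q=0$. Theorem A follows. ∎

## 5. Proof of Theorem C

Hartlieb's criterion gives (3)⇒(2), and (2)⇒(1) is standard. Assume (1).

Replace $G$ by the full stabilizer in $\mathrm{GL}(V)$ of a general invariant cubic $F$. This does not change $M_G$. The scalars $\mu_3\subset G$ act trivially on $H^3$. We prove $(\star\star)$ for this group.

We use the Wei–Yu list of abelian groups [WY], with the numbering and dimensions of [H, Table 6]. Up to scalars, conjugacy and choice of generators, it gives the following facts.

- An element of prime power order preserving a positive-dimensional family has order $2,3,4,5$ or $8$. In orders $2,3,5$ it satisfies $\det^6=1$.
- An element of order four is $\operatorname{diag}(i,-1,\pm1,1,1)$ or $\operatorname{diag}(i,-i,-1,1,1)$.
- The groups of order eight generated by one element are Nos. 23 and 24. Their generators have determinants of order eight, and their families are one-dimensional.
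- No. 71 is the only abelian group with an element of order four and none of order eight whose family is one-dimensional and fails $(\star\star)$.

The general members of families 71, 23 and 24 are, respectively, $x_0^2x_1+x_1^2x_2$ plus
$$\begin{aligned}\text{(I)}&\quad x_2^3+x_3^3+x_4^3+t\,x_2x_3x_4,\\ \text{(II)}&\quad x_2^2x_3+x_3^3+x_4^3+t\,x_3^2x_4,\\ \text{(III)}&\quad x_2^2x_3+x_3^3+x_2x_4^2+t\,x_1x_3x_4 .\end{aligned}$$

### 5.1. Reduction to a curve in a bidisc

Put $\chi=\det^2$. Let $V_\chi\subset V$ be the $\chi$-eigenspace, and put $n=\dim V_\chi$.

The cotangent space of the fixed domain $\mathbb D=\mathbb H_5^G$ is the space $\mathcal Q$ of quadrics with character $\chi^{-1}$. The conormal space of $M_G$ in $\mathbb D$ is spanned by the derivatives of $F$ with respect to the coordinates in $V_\chi$. Hence
$$\dim M_G=\dim\mathcal Q-n,$$
and $(\star\star)$ means $n=0$.

Suppose that $n>0$. Then $F$ is not cyclic, because $\zeta^2$ is not an eigenvalue of $\operatorname{diag}(\zeta,1,1,1,1)$. By Theorem A, $\dim M_G\le2$.

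The isotypic decomposition of $V$ splits $\mathbb D$ into irreducible factors and splits $\mathcal Q$ accordingly, independently of $F$. For a coordinate $\ell\in V_\chi$, every cubic in $\ell\mathcal Q$ is invariant. So $\partial_\ell F$ is a general element of $\mathcal Q$. Consequently:

> **(†)** At a general point, the tangent space $T$ of $M_G$ contains the tangent space of no factor of $\mathbb D$.

One factor $\mathbb D_0$ has cotangent space $V_\chi\cdot V_{\chi^{-2}}$. If $\chi^3=1$, it is $\mathbb H_n$. Otherwise it has dimension $nn'$, where $n'=\dim V_{\chi^{-2}}$. In that case smoothness along $\mathbb P(V_\chi^*)$ gives $n'\geq n$.

We claim that $\mathbb D\neq\mathbb D_0$. Suppose otherwise. If $\chi^3\ne1$, then $F$ is even in the variables of $V_\chi$. Changing their signs gives an element of $G$ on which $\chi=\det^2$ is both $1$ and $-1$. If $\chi^3=1$, then $F$ splits off a cubic in $n$ variables, and $\binom n2=\dim M_G\le2$. So $n\le2$ and $F$ is cyclic. Both conclusions are impossible, which proves the claim.

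It follows that $\dim M_G\ge1$. Moreover $n=1$, unless $n=2$ and $\mathbb D=\mathbb H_2\times\text{disc}$.

Suppose that $\dim M_G=2$. By Theorem A, $T=\langle\xi_1,\xi_2\rangle$, where the $\xi_i$ have rank at least two and their images are orthogonal for the Hodge metric.

If $n=2$, then $T$ contains a nonzero vector tangent to $\mathbb H_2$. This vector has rank two, so we may take it to be $\xi_1$. Then $\xi_2$ is tangent to the disc, contradicting (†).

If $n=1$, write $\mathbb D=\mathbb D_0\times\mathbb D'$, of total dimension three. The image of every nonzero tangent vector of $\mathbb D_0$ contains $\partial_\ell$. So one of the $\xi_i$, say $\xi_1$, is tangent to $\mathbb D'$. By (†), $\dim\mathbb D'=2$ and $\xi_2$ has a nonzero component along $\mathbb D'$. Orthogonality forces $\mathbb D'$ to be a bidisc with $\xi_1$ tangent to one factor. This again contradicts (†).

Thus $\dim M_G=n=1$, and $\mathbb D$ is a product of two discs. A totally geodesic complex curve in such a product is a fibre or the graph of a Möbius transformation. By (†), the period image of $M_G$ is open in such a graph. In particular, it is nowhere tangent to a factor.

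### 5.2. The case $\chi^3=1$

Put $G_0=\ker\chi$, so that $G=\mu_3\times G_0$. We have
$$F=x_0^3+x_0q+c,$$
where $q$ and $c$ are forms in $x_1,\dots,x_4$. In these four variables, $G_0$ has no invariant linear form, and $q$ spans its invariant quadrics.

If $c$ were smooth, then $M_G$ would be tangent to a factor at $x_0^3+c$. So the surface $c=0$ is singular. Its singularities are isolated, so there are $r\le4$ of them and they are linearly independent. Since $F$ is smooth, $q$ vanishes at none of them.

Represent the singular points by vectors on which $q=1$. The group $G_0$ permutes these vectors up to sign. Choose coordinates $x_1,\dots,x_r$ dual to them and vanishing on a stable complement. Let $W$ be the space of linear forms in $x_1,\dots,x_4$ vanishing at the singular points. Then $q=x_1^2+\dots+x_r^2$, and $G_0$ acts on $W$ with determinant $\pm1$.

For $r\ge2$ there is a second invariant quadric, which is a contradiction:

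- If $r=4$, then $c=\sum_ic_i\prod_{j\ne i}x_j$. Take $(\sum c_ix_i)^2$.
- If $r=3$, take the square of a generator of $W$.
- If $r=2$, then $c$ contains a term $x_1x_2l$ with $0\ne l\in W$, since otherwise it is singular along a line. Take $l^2$.

If $r=1$, then $c=x_1q'+c'$, with $q'$ and $c'$ forms in $W$. Here $q'\ne0$, because $F$ is not cyclic. Both $x_1$ and $q'$ transform by the same nontrivial sign character $\varepsilon$.

If $q'$ has rank three, then $(\det W)^2=\varepsilon^3\neq1$, a contradiction. If $q'$ has rank two, the square of the complementary coordinate is invariant, again a contradiction.

If $q'$ has rank one, choose $g\in G_0$ of $2$-power order with $\varepsilon(g)=-1$. It has an eigenvalue $\pm i$ and determinant $\pm1$. By the list, its eigenvalues are $1,1,-1,i,-i$. Smoothness at the two points with eigenvalues $\pm i$ forces the squares of both corresponding coordinates to occur in $q'$. This contradicts rank one.

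### 5.3. The case $\chi^3\ne1$ leads to (I), (II) or (III)

By the list, we may assume that $G$ is nonabelian and contains $g=\operatorname{diag}(i,-1,\pm1,1,1)$. Write
$$V=\langle x_1\rangle\oplus\langle x_2\rangle\oplus W,$$
where the first two summands are $V_\chi$ and $V_{\chi^{-2}}$. On $W=\langle x_0,x_3,x_4\rangle$, the element $g$ acts by $\operatorname{diag}(i,\pm1,1)$. The second disc corresponds to a nonzero semi-invariant quadric $Q\in\langle x_0^2,x_3x_4\rangle$.

We claim that the line $\langle x_0\rangle$ is $G$-stable. This is clear if $Q$ has rank at most two. If $Q$ has rank three, then $G$ acts projectively on $W$ through a finite subgroup of $\mathrm{SO}_3$, and $g$ is a quarter turn about $x_0$. This axis is stable unless the subgroup is octahedral. In the octahedral case, the product of three suitable conjugates of $g^2$ acts as $-1$ on $W$ and as $1$ on $x_1,x_2$. Then $Y$ contains the plane $x_1=x_2=0$, which is impossible. This proves the claim.

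As $G$ is nonabelian, $\langle x_3,x_4\rangle$ is irreducible. The nonzero invariant cubic $F|_{x_1=x_2=0}$ is even in $x_0$. By irreducibility it does not involve $x_0$ and has distinct roots, so we may take it to be $x_3^3+x_4^3$.

The commutator subgroup of $G$ then contains $\operatorname{diag}(1,1,1,\zeta,\zeta^2)$, and $g$ fixes $x_3x_4$. Listing the invariant cubics shows that $F$ has the form (I).

### 5.4. The three pencils are not totally geodesic

The two discs are the period domains of two local systems of rank two. These contain $[x_0]$ and $[x_1]$ in cases (I) and (II), and $[x_1]$ and $[x_2]$ in case (III). We compute their Picard–Fuchs equations by the standard method of Dwork and Gelfand–Kapranov–Zelevinsky.

Give each monomial $m$ of $F$ a coefficient $a_m$, and write $\partial_m=\partial/\partial a_m$. By (2.1),
$$\sum_m\deg_{x_i}(m)\,a_m\partial_m[x_j]=-(1+\delta_{ij})[x_j].$$
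These five equations express each $a_m\partial_m$ in terms of $\theta=t\partial_t$. Also, $\partial_m\partial_{m'}\partial_{m''}[x_j]$ depends only on the product $mm'm''$. We apply this to the relations
$$\begin{gathered}(x_2x_3x_4)^3=x_2^3\cdot x_3^3\cdot x_4^3,\qquad (x_3^2x_4)^3=(x_3^3)^2\cdot x_4^3,\\ (x_1x_3x_4)^2\cdot x_2^2x_3=x_1^2x_2\cdot x_2x_4^2\cdot x_3^3 .\end{gathered}$$
Using $t^d(\theta+1)=(\theta+1-d)t^d$, we obtain $(\theta-2)L[x_j]=0$ in cases (I) and (II), and $(\theta-1)L[x_j]=0$ in case (III). The operators $L$ are given below. In the first two rows, $\nu=1$ for $[x_0]$ and $\nu=\frac14$ for $[x_1]$.

| Case | $L$ | Point | Exponent difference |
|---|---|---|---|
| (I) | $27\theta(\theta-1)+t^3(\theta+1)(\theta+\nu)$ | $t=\infty$ | $1-\nu$ |
| (II) | $27\theta(\theta-1)+t^3(2\theta+1-\frac\nu2)(2\theta+4-\frac\nu2)$ | $4t^3=-27$ | $(1-\nu)/6$ |
| (III), $[x_1]$ | $4\theta(\theta+\frac14)+t^2(\theta+\frac32)(\theta+\frac34)$ | $t=0$ | $1/4$ |
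| (III), $[x_2]$ | $4\theta(\theta-\frac54)+t^2(\theta+\frac12)(\theta+\frac14)$ | $t=0$ | $5/4$ |

The section $t^{-2}L[x_j]$, respectively $t^{-1}L[x_j]$, is a global flat section of a rank two system with nonconstant period map. It vanishes by the theorem of the fixed part. So $L$ is the Picard–Fuchs operator.

If the two period maps differed by a Möbius transformation, their Schwarzian derivatives would agree. Their exponent differences would then agree up to sign at every point. The table shows that this fails in each case, contradicting §5.1.

Hence $n=0$, and $(\star\star)$ holds. ∎
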